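\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\baselineskip=16pt

\title[Generalized Hilbert coefficients and hyperplane sections]
{\Large\bf Generalized Hilbert coefficients\\ and hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13D40 and 13A30; Secondary 13H15.}

\begin{abstract}
Let $M$ be a finite module of dimension $d$ over a Noetherian local ring with infinite residue field, and let $I$ be any ideal. Polini and Xie proved that the generalized Hilbert coefficients $j_0,\ldots,j_{d-2}$ of $I$ on $M$ do not change modulo a general element of $I$. We give a short proof that rests only on prime avoidance and the Artin-Rees lemma. It shows that, in large degrees, the $0$th local cohomology of the associated graded module commutes with a general hyperplane section. We deduce a formula for the change in $j_{d-1}$, and we show by an example that a superficial element need not preserve even $j_0$.
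\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the theorem of Polini and Xie \cite[Theorem 2.5]{PX} on the behavior of generalized Hilbert coefficients under a general hyperplane section. Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field, $I$ is an ideal, $M$ is a finite module of dimension $d$, and $T=\oplus_{t\geq 0}I^tM/I^{t+1}M$ is the associated graded module.

When $M/IM$ has finite length, the Hilbert coefficients of $I$ on $M$ are usually studied by induction on $d$. For a superficial element $x$ one has exact sequences
\begin{equation}\label{basic}
0\longrightarrow T_{t-1}\stackrel{x^*}{\longrightarrow}T_t\longrightarrow \overline{T}_t\longrightarrow 0
\end{equation}
for $t\gg 0$, where $x^*$ is the class of $x$ in $I/I^2$ and $\overline{T}$ is the associated graded module of $M/xM$. Counting lengths shows that $e_0,\ldots,e_{d-2}$ are the same for $M$ and $M/xM$ (see \cite{RV} for this theory).

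For an arbitrary ideal the modules $T_t$ may have infinite length. Achilles and Manaresi \cite{AM} introduced the $j$-multiplicity to handle this situation, and Flenner, O'Carroll and Vogel \cite{FOV} studied it through the Hilbert function of $W=\Gamma_{\m}(T)$. Polini and Xie \cite{PX} considered all the coefficients $j_0,\ldots,j_d$ of the resulting polynomial and proved that $j_0,\ldots,j_{d-2}$ are preserved modulo a general element of $I$. Their theorem makes induction on the dimension available for arbitrary ideals; see \cite{X} and \cite{MN} for later work on these coefficients.

The difficulty is that $\Gamma_{\m}$ need not keep (\ref{basic}) exact on the right. The proof in \cite{PX}, which is the only one we know of, goes around this problem in three steps. It extends Singh's formula to the bigraded Hilbert functions used by Ciuperc\u{a} \cite{C}. It then recovers the $j_i$ from these functions by means of a $d$-sequence of length $d$ and a formula of Trung \cite{T}. Finally, since the $d$-sequence has to serve for both $M$ and $M/xM$, it passes to a generic element over a regular local ring and specializes.

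The argument closest to ours is the one that Nishida and Ulrich give for the leading coefficient $j_0$ \cite[Lemmas 2.3 and 3.2]{NU}. They identify the failure of exactness with $\Gamma_{\m}(N_t/x^*N_{t-1})$, where $N=T/W$. Using the fact that $\m$ contains a nonzerodivisor on $N$, they show by a dimension count that this error term grows too slowly to affect $j_0$. We adopt their setup and add one observation: {\it the error term is zero for $t\gg 0$}. To see this we fix a nonzerodivisor $y\in\m$ on $N$ before choosing $x$, and ask that $x^*$ be regular in large degrees on $N/yN$ as well as on $T$. The usual argument for interchanging two elements of a regular sequence then shows that $y$ is a nonzerodivisor on $N_t/x^*N_{t-1}$. Thus $\Gamma_{\m}$ does keep (\ref{basic}) exact, and one can count lengths as in the classical case. None of the three steps above is needed.

Section 2 contains the proof, including the two standard facts on superficial elements that it uses. In Section 3 we compute the change in $j_{d-1}$ and give examples.

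\section{Generalized Hilbert functions modulo a general element}

Let $K=R/\m$ and write $I=(a_1,\ldots,a_n)$. We assume that $I\neq R$ and $d\geq 1$, since otherwise there is nothing to prove. The module $T$ is a finite graded module over $G=\oplus_{t\geq 0}I^t/I^{t+1}$. Its submodule $W=\Gamma_{\m}(T)=0:_T\m^{\infty}$ has dimension at most $d$ and is killed by a power of $\m$. Hence the {\it generalized Hilbert-Samuel function} $H_{I,\,M}(t)=\sum_{\nu=0}^t\lambda(W_{\nu})$, where $\lambda$ denotes length, agrees for $t\gg 0$ with a polynomial
$$
P_{I,\,M}(t)=\sum_{i=0}^{d}(-1)^i j_i(I,M)\binom{t+d-i}{d-i}.
$$
The integers $j_i(I,M)$ are the {\it generalized Hilbert coefficients} of $I$ on $M$.

As in \cite{PX}, a statement holds for a {\it general element} $x$ of $I$ if there is a dense open subset $U$ of $K^n$ such that it holds for every $x=\sum_j\alpha_ja_j$ for which the image of $(\alpha_j)\in R^n$ lies in $U$. For $x\in I$ we write $x^*$ for its class in $G_1$, and we set
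$$
\overline{M}=M/xM,\qquad \overline{T}=\oplus_{t\geq 0}I^t\overline{M}/I^{t+1}\overline{M},\qquad \overline{W}=\Gamma_{\m}(\overline{T}).
$$
For general $x$ the polynomial $P_{I,\,\overline{M}}$ will turn out to have degree at most $d-1$, and its coefficients are indexed accordingly:
$$
P_{I,\,\overline{M}}(t)=\sum_{i=0}^{d-1}(-1)^i j_i(I,\overline{M})\binom{t+d-1-i}{d-1-i}.
$$
If $\dim M/IM<d$, then $\dim\overline{M}=d-1$ and this is the definition above. If $\dim M/IM=d$, the same indexing is implicit in \cite{PX}, and Example \ref{index} shows that it is forced.

The next two lemmas are well known (see for instance \cite[Section 8.5]{SH}).

\begin{Lemma}\label{avoid}
Let $E$ be a finite graded $G$-module. If $x$ is a general element of $I$, then $x^*\colon E_{t-1}\rightarrow E_t$ is injective for $t\gg 0$.
\end{Lemma}

\demo
Let $\p$ be an associated prime of $E$ that does not contain $G_1$. The ideal $J=\{a\in I\mid a^*\in\p\}$ is properly contained in $I$, and so is $J+\m I$ by Nakayama's lemma. Hence the condition $\sum_j\alpha_ja_j\in J+\m I$ defines a proper linear subspace of $K^n$. As $K$ is infinite, the complement $U$ of these finitely many subspaces is dense and open. If $x$ comes from $U$, then every associated prime of $0:_Ex^*$ contains $G_1$, because it is associated to $E$ and contains $x^*$. So the finite module $0:_Ex^*$ is killed by a power of $G_1G$, and it vanishes in large degrees.
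\QED

\begin{Lemma}\label{superficial}
Let $x\in I$ be superficial, that is, assume that $x^*\colon T_{t-1}\rightarrow T_t$ is injective for $t\gg 0$. Then {\rm (\ref{basic})} is exact for $t\gg 0$. If $x^*$ is regular on $T$, then {\rm (\ref{basic})} is exact for all $t$.
\end{Lemma}

\demo
The natural map $T_t\rightarrow\overline{T}_t$ is onto, and its kernel is the image of $xM\cap I^tM$. This image is zero if $t=0$, and for $t\geq 1$ it suffices to show that $xM\cap I^tM\subseteq xI^{t-1}M$. Choose $c\geq 0$ such that $x^*$ is injective on $T_{\nu}$ for all $\nu\geq c$. By the Artin-Rees lemma, for $t\gg 0$ every element of $xM\cap I^tM$ has the form $xu$ with $u\in I^cM$. If $u\in I^{\nu}M$ and $c\leq\nu\leq t-2$, then $xu\in I^{\nu+2}M$ forces $u\in I^{\nu+1}M$. Hence $u\in I^{t-1}M$. If $x^*$ is regular on $T$, we can take $c=0$, and no restriction on $t$ is needed.
\QED

\medskip

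We can now prove the main theorem. Part (b) is the result of Polini and Xie.

\begin{Theorem}\label{main}
Let $R$ be a Noetherian local ring with infinite residue field, $I$ an ideal, and $M$ a finite $R$-module of dimension $d$. For a general element $x$ of $I$ the following hold.
\begin{itemize}
\item[(a)] The sequence $0\rightarrow W_{t-1}\stackrel{x^*}{\longrightarrow}W_t\rightarrow\overline{W}_t\rightarrow 0$ is exact for $t\gg 0$.
\item[(b)] $j_i(I,M)=j_i(I,M/xM)$ for $0\leq i\leq d-2$.
\end{itemize}
\end{Theorem}

\demo
(a) Set $N=T/W$. Since $\Gamma_{\m}(N)=0$, none of the finitely many associated primes of the $G$-module $N$ contains $\m G$. Applying prime avoidance to their contractions to $R$, we find a nonzerodivisor $y\in\m$ on $N$. Now let $x$ be general and $t\gg 0$. By Lemma \ref{avoid} for $E=T\oplus N/yN$ and by Lemma \ref{superficial}, the sequence (\ref{basic}) is exact and $x^*$ is injective on $N_{t-1}/yN_{t-1}$.

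As $\Gamma_{\m}$ is left exact, we only have to show that $W_t\rightarrow\overline{W}_t$ is onto. By (\ref{basic}), the cokernel of $W_t\rightarrow\overline{T}_t$ is
$$
C=T_t/(W_t+x^*T_{t-1})=N_t/x^*N_{t-1}.
$$
The element $y$ is a nonzerodivisor on $C$. Indeed, suppose that $yu=x^*v$ with $u\in N_t$ and $v\in N_{t-1}$. Since $x^*$ is injective on $N_{t-1}/yN_{t-1}$, we have $v=yv'$ for some $v'\in N_{t-1}$, and cancelling $y$ gives $u=x^*v'$. It follows that $\Gamma_{\m}(C)=0$. Therefore $\overline{W}_t$ maps to zero in $C$, which means that it is the image of $W_t$.

(b) By (a) we have $\lambda(\overline{W}_t)=\lambda(W_t)-\lambda(W_{t-1})$ for $t\gg 0$. Summing, we obtain a constant $\beta$ such that $H_{I,\,\overline{M}}(t)=\lambda(W_t)+\beta$ for $t\gg 0$. Thus
\begin{equation}\label{poly}
\begin{aligned}
P_{I,\,\overline{M}}(t)&=P_{I,\,M}(t)-P_{I,\,M}(t-1)+\beta\\
&=\sum_{i=0}^{d-1}(-1)^i j_i(I,M)\binom{t+d-1-i}{d-1-i}+\beta.
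\end{aligned}
\end{equation}
This polynomial has degree at most $d-1$, and $\beta$ affects only the coefficient with $i=d-1$.
\QED

\begin{Remark}
The proof has a cohomological interpretation. The cokernel of $W_t\rightarrow\overline{W}_t$ is the kernel of $x^*$ on $H^1_{\m}(T_{t-1})$, and the associated primes of $H^1_{\m}(T)=H^1_{\m}(N)$ are among those of $N/yN$. That they are finite in number is a simple case of a theorem of Brodmann and Lashgari Faghani \cite{BL}. The proof above does not use that theorem.
\end{Remark}

\section{An application and examples}

In this section we keep the notation of Section 2. We first identify the constant $\beta$ in (\ref{poly}), which measures the change in $j_{d-1}$. For the bigraded coefficients, the corresponding change is described in \cite[Proposition 2.2]{PX}.

\begin{Proposition}\label{next}
Let $x$ be a general element of $I$ and let $\varphi\colon W/x^*W\rightarrow\overline{W}$ be the natural map. Then
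$$
(-1)^{d-1}\big[j_{d-1}(I,\overline{M})-j_{d-1}(I,M)\big]
=\lambda(\operatorname{coker}\varphi)-\lambda(\ker\varphi)+\lambda(0:_Wx^*),
$$
and the three lengths are finite. If $x^*$ is regular on $T$, then the right-hand side equals $\lambda(\operatorname{coker}\varphi)$, and in particular it is nonnegative.
\end{Proposition}

\demo
The three modules have components of finite length, and they vanish in large degrees by Theorem \ref{main}(a). For every $\nu\geq 0$, with $W_{-1}=0$, we have
$$
\lambda(\overline{W}_{\nu})=\lambda(W_{\nu})-\lambda(W_{\nu-1})+\lambda(0:_{W_{\nu-1}}x^*)-\lambda(\ker\varphi_{\nu})+\lambda(\operatorname{coker}\varphi_{\nu}).
$$
Summing over $\nu$ shows that the right-hand side of the asserted formula is $\beta$, and by (\ref{poly}) so is the left-hand side. If $x^*$ is regular on $T$, then $0:_Wx^*=0$, and $\ker\varphi=0$ by Lemma \ref{superficial} and the left exactness of $\Gamma_{\m}$.
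\QED

\medskip

The following example shows that the condition on $N/yN$ cannot be dropped from the proof of Theorem \ref{main}, even when $x^*$ is regular on $T$. It also shows that the range of $i$ in that theorem is sharp.

\begin{Example}\label{sharp}
Let $M=R=K[[a,b]]$ and $I=a^2\m$. Dividing by $a^{2t}$ identifies $T_t$ with $\m^t/a^2\m^{t+1}$ and $W_t$ with $(a^2R\cap\m^t)/a^2\m^{t+1}$. Hence $\lambda(W_0)=1$ and $\lambda(W_t)=3t$ for $t\geq 1$, so that
$$
P_{I,\,M}(t)=3\binom{t+2}{2}-3(t+1)+1.
$$
Thus $j_0(I,M)=j_1(I,M)=3$.

Let $x=a^2f$, where $f\in\m\setminus\m^2$ and $f\notin aR$, and set $e=\lambda(R/(a,f))$. Under the identification above, $x^*$ is multiplication by $f$. It is regular on $T$, because $fu\in a^2\m^{t+1}$ implies $u\in a^2\m^t$ by unique factorization. Let $V$ be the discrete valuation ring $R/fR$. By Lemma \ref{superficial} we have $\overline{T}_0=T_0$ and, for $t\geq 1$,
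$$
\overline{T}_t\cong\m^t/(f\m^{t-1}+a^2\m^{t+1})\cong\m^tV/a^2\m^{t+1}V,
$$
which has length $2e+1$. Therefore $P_{I,\,\overline{M}}(t)=(2e+1)(t+1)-2e$.

For $f=a+b^2$ we have $e=2$ and $j_0(I,\overline{M})=5\neq 3$, although $x$ is superficial. For general $x$ we have $e=1$, so $j_0(I,\overline{M})=3$ and $j_1(I,\overline{M})=2<j_1(I,M)$. In particular, the inequality $j_{d-1}(I,\overline{M})\geq j_{d-1}(I,M)$ of \cite[Remark 2.6]{PX} needs the sign $(-1)^{d-1}$ that appears in Proposition \ref{next}.
\end{Example}

Our last example explains the indexing of the coefficients of $\overline{M}$.

\begin{Example}\label{index}
Let $R=K[[a,b,u,v]]$, $I=(a,b)$ and $M=R/(a,b)\oplus R/(u,v)$, so that $d=2$. The first summand contributes nothing to $W$ or $\overline{W}$. Hence $P_{I,\,M}(t)=\binom{t+2}{2}$ and, for general $x$, $P_{I,\,\overline{M}}(t)=t+1$. Here $\dim\overline{M}=2$. Expanding $P_{I,\,\overline{M}}$ in degree $2$ instead of degree $d-1=1$ would give the value $0$ for $j_0(I,\overline{M})$, whereas $j_0(I,M)=1$.
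\end{Example}

\end{document}
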